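\documentclass{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title[Euler characteristics without Riemann--Roch]
{Euler characteristics of cotangent line bundles \\
on $\mbar_{1,n}$ without Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lee and Qu that the numbers
$\chi(\mbar_{1,n}, \h^{-d} \otimes \bigotimes_{i} L_i^{d_i})$ are effectively
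computable. The orbifold Riemann--Roch theorem and the study of twisted sectors
are replaced by one elementary relation in $K$-theory.

The same relation yields a closed formula for the generating function.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $L_1, \ldots, L_n$ denote the cotangent line bundles, and $\h$ the Hodge
line bundle, on the stack $\mbar_{1,n}$ of stable genus one curves with
$n \ge 1$ markings. Our aim is a short proof of the following result of
Y.-P.~Lee and F.~Qu.

\begin{theorem}[\cite{LQ} Theorem 0.1] \label{t:main}
The integers
\[
 \chi \Big( \mbar_{1,n}, \h^{-d} \otimes \bigotimes_{i=1}^n L_i^{d_i} \Big),
 \qquad d,\ d_i \ge 0,
\]
can be computed by an effective algorithm.
\end{theorem}

\noindent
Our algorithm consists of the recursion \eqref{e:rec} and the initial values
\eqref{e:init}. Every step takes place over $\zz$, and $d$ may have either sign.

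\vspace{10pt}

These integers are the genus one quantum $K$-invariants of a point, twisted by
the Hodge bundle. Their genus zero analogues were found in \cite{L0}. In genus
one, the method introduced in \cite{L1} and developed in \cite{LQ} uses the
string equation to reduce to classes divisible by $\prod_i (L_i - 1)$. These
classes are then evaluated by the orbifold Riemann--Roch theorem. That step
needs the classification of the twisted sectors of $\mbar_{1,n}$, their normal
bundles, and a separate integral for each kind of sector. Tang \cite{T} later
proved a genus one reconstruction theorem for general targets, which also rests
on Kawasaki's Riemann--Roch theorem. For recent permutation-equivariant results
see \cite{ACHL}, where work in preparation by Chou on explicit potentials in
genus at most two is also announced.

\vspace{10pt}

We keep the use of the string equation from \cite{L1, LQ}, and replace the whole
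Riemann--Roch computation by the identity
\begin{equation} \label{e:intro}
 (L_n - \h) \prod_{i<n} (L_i - 1) = 0 \qquad \text{in } K(\mbar_{1,n}).
\end{equation}
For $n=1$ this is the isomorphism $L_1 \simeq \h$, and the general case follows
by pulling back. Now take a monomial in the classes $L_i - 1$. If some marking
does not occur in it, the string equation forgets that marking. If all markings
occur, \eqref{e:intro} lets us replace $L_n$ by $\h$, after which the last
marking no longer occurs. In both cases we pass to $\mbar_{1,n-1}$.

The manipulations we use are $K$-theoretic forms of those by which Witten
\cite{W} proved the string and dilaton equations. In cohomology,
\eqref{e:intro} reflects the familiar fact that $\psi_n - \lambda_1$ is a sum of
divisors of curves with a rational tail; see \cite[Section 4]{Ge}. What we add
is the observation that the relation holds in the integral $K$-theory of the
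stack, where it accounts for all the twisted sectors at once.

\vspace{10pt}

Both \cite{L1} and \cite{LQ} leave open the problem of finding a closed form for
\[
 X_n := \chi \Big( \mbar_{1,n}, \frac{1}{1-q\h^{-1}}
 \prod_{i=1}^n \frac{1}{1-q_i L_i} \Big) \in \zz[[q, q_1, \ldots, q_n]].
\]
Its rationality is known on general grounds \cite[Section 1.1]{ACHL}, and
\eqref{e:intro} supplies the formula. For $I \subset [n] = \{1, \ldots, n\}$ and
$m \ge 1$, put
\[
 S_I = 1 - t^{-1} + \sum_{i \in I} \frac{q_i}{1-q_i}, \qquad
 \theta_m = (t-1) \prod_{j=1}^{m-1} (t + t^{-1} + j - 2).
\]

\begin{theorem} \label{t:closed}
For every $n \ge 1$,
\[
 X_n = \prod_{i=1}^n \frac{1}{1-q_i} \cdot \sum_{\zeta^{12}=1} \res_{t=\zeta}
 \frac{t^{10} R_n \, dt}{(t-q)(t^4-1)(t^6-1)},
\]
where
\[
 R_n = S_{[n]}^{\,n-1} + \sum_{\emptyset \ne I \subset [n]}
 \theta_{|I|} \, S_I \, S_{[n]}^{\,n-1-|I|} \prod_{i \in I} \frac{q_i}{1-q_i t}.
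\]
\end{theorem}

\vspace{10pt}

Section~1 collects standard facts and includes a proof of the string equation.
Section~2 establishes \eqref{e:intro} and Theorem~\ref{t:main}.
Theorem~\ref{t:closed}, which the algorithm does not need, is proved in
Appendix~A. No result of \cite{LQ} is used.

\section{Preliminaries}

All stacks are defined over $\cc$. We write $K(\mbar_{1,n})$ for the
Grothendieck group of coherent sheaves. Since $\mbar_{1,n}$ is smooth, it is a
ring under the derived tensor product, with unit $1 = \so$. Pushforwards are
$K$-theoretic, so they preserve $\chi$ and satisfy the projection formula. We set
\[
 \ell_i := L_i - 1, \qquad \ell^k := \prod_i \ell_i^{k_i}
\]
for a tuple $k$ of nonnegative integers, and we write $e_i$ for the $i$-th unit
vector.

\subsection{The stack $\mbar_{1,1}$} \label{s:m11}

A stable one-pointed curve of genus one is a smooth or nodal Weierstrass cubic
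$y^2 = x^3 + ux + v$, marked at infinity. The section $dx/y$ of its dualizing
sheaf vanishes nowhere, so evaluation at the marking is an isomorphism
$\h \simeq L_1$. The coefficients $u, v$ are sections of $\h^4, \h^6$, and they
give the classical identification (see \cite{D})
\[
 \mbar_{1,1} \simeq \pp(4,6) = [(\mathbb{A}^2 \setminus 0)/\cc^*], \qquad
 L_1 \simeq \h \simeq \so(1).
\]

\subsection{The forgetful map}

For $n \ge 2$, let $\pi : \mbar_{1,n} \to \mbar_{1,n-1}$ forget the last marking.
We use the following standard facts \cite{Kn, W}. The map $\pi$ is the universal
curve. Its sections $D_1, \ldots, D_{n-1}$ are disjoint and lie in the smooth
locus of $\pi$. We have
\begin{equation} \label{e:compare}
 \h = \pi^* \h, \qquad L_i = (\pi^* L_i)(D_i) \quad (i<n), \qquad
 L_n = \omega_\pi(D_1 + \cdots + D_{n-1}).
\end{equation}
Finally $R^0 \pi_* \so = \so$, and $R^1 \pi_* \so = \h^{-1}$ by Serre duality, so
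that $\pi_* 1 = 1 - \h^{-1}$.

\begin{lemma} \label{l:delta}
Let $\delta_i \in K(\mbar_{1,n})$ be the class of $\so_{D_i}$, for $i<n$. Then
\[
 \ell_i - \pi^* \ell_i = \delta_i, \qquad
 \ell_i \delta_i = \ell_n \delta_i = 0, \qquad
 \delta_i \delta_j = 0 \quad (i \ne j).
\]
\end{lemma}

\begin{proof}
On $D_i$, both $\pi^* L_i$ and $\omega_\pi$ restrict to the conormal bundle
$\so(-D_i)|_{D_i}$. By \eqref{e:compare} and the disjointness of the sections,
$L_i$ and $L_n$ are therefore trivial on $D_i$. This gives
$\ell_i \delta_i = \ell_n \delta_i = 0$, and also
$L_i - \pi^* L_i = L_i - L_i(-D_i) = L_i|_{D_i} = \delta_i$.
The last equation holds because $D_i \cap D_j = \emptyset$.
\end{proof}

\subsection{String equation}

The $K$-theoretic string equation is due to Lee. In terms of the $\ell_i$, it
can be proved just as in cohomology.

\begin{proposition}[\cite{L2} Section 4.4] \label{p:string}
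For $n \ge 2$ and $k = (k_1, \ldots, k_{n-1})$,
\[
 \pi_* (\ell^k) = (1 - \h^{-1}) \, \ell^k + \sum_{i : \, k_i > 0} \ell^{k-e_i}.
\]
\end{proposition}

\begin{proof}
For $m \ge 1$, Lemma~\ref{l:delta} gives
\[
 \ell_i^m - \pi^* \ell_i^m
 = \delta_i \sum_{r=0}^{m-1} \ell_i^{r} \, \pi^* \ell_i^{m-1-r}
 = \delta_i \, \pi^* \ell_i^{m-1}.
\]
Since $\delta_i \delta_j = 0$ for $i \ne j$, it follows that
$\ell^k = \pi^* \ell^k + \sum_{i : \, k_i>0} \delta_i \, \pi^* \ell^{k-e_i}$.
Now apply the projection formula, with $\pi_* 1 = 1 - \h^{-1}$ and
$\pi_* \delta_i = 1$.
\end{proof}

\section{Computing the Euler characteristics}

For a Laurent polynomial $f \in \zz[t, t^{-1}]$ and integers
$k_1, \ldots, k_n \ge 0$, define
\[
 \la f ; k_1, \ldots, k_n \ra :=
 \chi \big( \mbar_{1,n}, \, f(\h) \, \ell_1^{k_1} \cdots \ell_n^{k_n} \big).
\]
Relabeling the markings permutes the $L_i$ and fixes $\h$, so this bracket is
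symmetric in the $k_i$. We show how to lower $n$, and then treat $n=1$.

\subsection{Reduction of the number of markings}

\begin{proposition} \label{p:key}
For $1 \le j \le n$, we have
\[
 (L_j - \h) \prod_{i \ne j} \ell_i = 0 \qquad \text{in } K(\mbar_{1,n}).
\]
\end{proposition}

\begin{proof}
By symmetry we may take $j=1$. Put $Z_n = (L_1 - \h) \, \ell_2 \cdots \ell_n$.
Then $Z_1 = 0$ by Section~\ref{s:m11}. For $n \ge 2$ and $i<n$,
Lemma~\ref{l:delta} gives $\ell_n (L_i - \pi^* L_i) = 0$. So in a product
containing $\ell_n$, each $L_i$ with $i<n$ may be replaced by $\pi^* L_i$. As
$\h = \pi^* \h$, we get $Z_n = \ell_n \, \pi^* Z_{n-1}$, which vanishes by
induction.
\end{proof}

\begin{proposition} \label{p:rec}
Let $n \ge 2$ and $k = (k_1, \ldots, k_{n-1})$, and suppose that
$0 \le m \le k_i$ for all $i$. Then
\begin{equation} \label{e:rec}
 \la f ; k, m \ra = \big\la (1 - t^{-1})(t-1)^m f ; k \big\ra
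 + \sum_{i : \, k_i > 0} \big\la (t-1)^m f ; k - e_i \big\ra .
\end{equation}
\end{proposition}

\begin{proof}
We claim that $\ell^k \ell_n^m = \ell^k (\h - 1)^m$ on $\mbar_{1,n}$. This is
trivial if $m=0$. If $m>0$, then $\ell^k$ is divisible by
$\ell_1 \cdots \ell_{n-1}$ and $\ell_n^m - (\h-1)^m$ is divisible by $L_n - \h$,
so the claim follows from Proposition~\ref{p:key}. Multiply by $f(\h)$ and push
forward by $\pi$, using $\h = \pi^* \h$ and Proposition~\ref{p:string}.
\end{proof}

\subsection{Calculation for one marking}

Let $E(f) := \chi(\mbar_{1,1}, f(\h))$, a linear function of
$f \in \zz[t, t^{-1}]$. Let $N(m)$ be the number of solutions of $4r + 6s = m$ in
integers $r, s \ge 0$.

\begin{lemma} \label{l:init}
For $k_1 \ge 0$ and $m \in \zz$,
\begin{equation} \label{e:init}
 \la f ; k_1 \ra = E \big( (t-1)^{k_1} f \big), \qquad
 E(t^m) = N(m) - N(-m-10).
\end{equation}
\end{lemma}

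\begin{proof}
The first equation follows from $L_1 \simeq \h$. The cohomology of $\so(m)$ on
$\pp(4,6)$ is the weight $m$ part of $H^*(\mathbb{A}^2 \setminus 0, \so)$, where
$u$ and $v$ have weights $4$ and $6$. The \v{C}ech complex of the cover
$\{u \ne 0\}, \{v \ne 0\}$ shows that the monomials $u^r v^s$ with $r, s \ge 0$
form a basis of $H^0$, that those with $r, s \le -1$ form a basis of $H^1$, and
that there is no other cohomology. Counting those of weight $m$ gives the second
equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Expanding $L_i^{d_i} = (1 + \ell_i)^{d_i}$ gives
\[
 \chi \Big( \mbar_{1,n}, \h^{-d} \otimes \bigotimes_{i=1}^n L_i^{d_i} \Big)
 = \sum_{0 \le k_i \le d_i} \binom{d_1}{k_1} \cdots \binom{d_n}{k_n}
 \la t^{-d} ; k_1, \ldots, k_n \ra .
\]
In each bracket with at least two markings, move a smallest exponent to the last
place and apply \eqref{e:rec}. This writes the bracket as a finite sum of
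brackets with one marking fewer. After $n-1$ rounds only brackets with one
marking remain, and these are given by \eqref{e:init}.
\end{proof}

\begin{remark}
For example, with $b = t - 1 + t^{-1}$ the recursion gives
\[
 \la f; 0,0 \ra = E\big((1-t^{-1}) f\big), \quad \la f; 1,0 \ra = E(bf), \quad
 \la f; 1,1 \ra = E\big((t-1) b f\big).
\]
Adding these with multiplicities $1, 2, 1$, we find
$\chi(\mbar_{1,2}, \h^{-d} L_1 L_2) = E(t^{-d} + t^{2-d})$.
\end{remark}

\appendix

\section{A closed formula for the generating function}

Here we prove Theorem~\ref{t:closed}. We first evaluate the brackets in which
every marking occurs.

\begin{lemma} \label{l:full}
If all $k_i \ge 1$, then
$\la f ; k_1, \ldots, k_n \ra = E \big( (t-1)^{\sum_i (k_i - 1)} \theta_n f \big)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:key}, each $\ell_j$ acts on $\ell_1 \cdots \ell_n$ as
multiplication by $\h - 1$. So we may assume that all $k_i = 1$. This case is an
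instance of the dilaton equation of \cite{L2}, and is proved as follows. For
$n \ge 2$, the residue sequence
$0 \to \omega_\pi \to L_n \to \bigoplus_{i<n} \so_{D_i} \to 0$ and Serre duality
give
\[
 \pi_* \ell_n = (\h - 1) + (n-1) - (1 - \h^{-1}) = \h + \h^{-1} + n - 3.
\]
By Lemma~\ref{l:delta},
$\ell_1 \cdots \ell_n = \ell_n \, \pi^*(\ell_1 \cdots \ell_{n-1})$. Hence
\[
 \pi_* (\ell_1 \cdots \ell_n) = (\h + \h^{-1} + n - 3) \, \ell_1 \cdots \ell_{n-1}.
\]
Iterating down to $\mbar_{1,1}$, where $\ell_1 = \h - 1$, we obtain
$\theta_n(\h)$.
\end{proof}

Change formal variables to $x_i = q_i/(1-q_i)$. Then
\[
 S_I = 1 - t^{-1} + \sum_{i \in I} x_i, \qquad
 \frac{q_i}{1 - q_i t} = \frac{x_i}{1 - (t-1) x_i}.
\]
In the term $I = [n]$ of $R_n$, the factor $S_I S_{[n]}^{-1}$ equals $1$. Thus
$R_n$ is a power series in the $x_i$ with coefficients in $\zz[t,t^{-1}]$. We
apply $E$ to such series coefficientwise.

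\begin{proposition} \label{p:series}
For all $n \ge 1$ and $f \in \zz[t,t^{-1}]$,
\[
 \sum_{k_1, \ldots, k_n \ge 0} \la f ; k_1, \ldots, k_n \ra \,
 x_1^{k_1} \cdots x_n^{k_n} = E(f R_n).
\]
\end{proposition}

\begin{proof}
We use induction on $n$. Since $R_1 = 1/(1 - (t-1)x_1)$, the case $n=1$ is
\eqref{e:init}. Let $n \ge 2$.

At $x_n = 0$, the left side equals $E(f S_{[n-1]} R_{n-1})$, by
Proposition~\ref{p:string} and induction. So does the right side, because the
terms of $R_n$ with $n \in I$ vanish and the others add up to
$S_{[n-1]} R_{n-1}$. Both sides are symmetric in the $x_i$, so their
coefficients agree on every monomial which omits a variable.

It remains to consider $x_1^{k_1} \cdots x_n^{k_n}$ with all $k_i \ge 1$. This
monomial does not occur in $S_{[n]}^{\,n-1}$, which has degree $n-1$. Nor does it
occur in a term with $I \ne [n]$, since that term has degree at most $n-|I|-1$
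in the $n - |I|$ variables $x_j$, $j \notin I$. Its coefficient in the term
$I=[n]$ is $(t-1)^{\sum_i (k_i-1)} \theta_n$, and Lemma~\ref{l:full} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closed}]
Since $1 - q_i L_i = (1-q_i)(1 - x_i \ell_i)$, Proposition~\ref{p:series} gives
\[
 X_n = \prod_{i=1}^n \frac{1}{1-q_i} \cdot E \Big( \frac{R_n}{1 - q t^{-1}} \Big).
\]
The form $t^{m+9} dt / \big( (t^4-1)(t^6-1) \big)$ has residue $-N(m)$ at
$\infty$ and $N(-m-10)$ at $0$. By \eqref{e:init} and the residue theorem,
\begin{equation} \label{e:res}
\begin{split}
 E(f) &= \sum_{\zeta^{12}=1} \res_{t=\zeta} \frac{t^9 f(t) \, dt}{(t^4-1)(t^6-1)} \\
 &= \sum_{\zeta^2=1} \frac{5 f(\zeta) + \zeta f'(\zeta)}{24}
 + \sum_{\zeta^2=-1} \frac{f(\zeta)}{8}
 + \sum_{\zeta^6 = 1, \ \zeta^2 \ne 1} \frac{f(\zeta)}{6(1-\zeta^2)} .
\end{split}
\end{equation}
Differentiation in $t$ and evaluation at $t=\zeta$ commute with expansion in $q$
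and the $q_i$. Hence \eqref{e:res} applies to $f = R_n/(1-qt^{-1})$, and the
theorem follows.
\end{proof}

\begin{remark}
Proposition~\ref{p:series} is a $K$-theoretic counterpart of the known closed
formulas for integrals of $\psi$ classes in genus one; see \cite[Section 4]{KK}
and \cite[Lemma A.1]{ABC}. The weights $S_I S_{[n]}^{\,n-1-|I|}$ are of the kind
found in the Abel--Hurwitz binomial identities.
\end{remark}

\begin{remark}
We can check the result against \cite{LQ}. The term $I = [n]$ of $X_n$ is the
series called $\Phi_n$ there, so
\[
 \Phi_n = E \Big( \frac{\theta_n}{1-qt^{-1}}
 \prod_{i=1}^n \frac{q_i}{(1-q_i)(1-q_i t)} \Big).
\]
For $n \ge 2$, the summands of \eqref{e:res} reproduce the contributions of the
sectors computed in \cite[Section 2.2]{LQ}. For instance, $\zeta = 1$ gives
$\frac{(n-1)!}{24(1-q)} \prod_i \frac{q_i}{(1-q_i)^2}$, and $\zeta=-1$ gives
\[
 \frac{\theta_n(-1)}{48(1+q)} \prod_{i=1}^n \frac{q_i}{1-q_i^2} \cdot
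 \Big( 11 + \frac{2q}{1+q} - \sum_{i=1}^n \frac{2q_i}{1+q_i} \Big),
\]
where $\theta_n(-1) = 6, -12, 12$ for $n = 2, 3, 4$. For $\zeta \ne 1$, the
summand vanishes as soon as $n > 2 - \zeta - \zeta^{-1}$. This bound is the
number of fixed points of the automorphism $\zeta$ of an elliptic curve.
\end{remark}

\end{document}
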